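\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\overset{+}{\cdots}}
\newcommand{\dn}{\overset{-}{\cdots}}
\newcommand{\zz}{\overset{\sim}{\cdots}}

\title{Minimum triangulations and complete graph embeddings\\ from three vortices and one handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun determined the genus of $K_n$ and the minimum triangulations on $n$ vertices by one construction for each of the residues $n\equiv 6,8,9,11 \pmod{12}$. His proof uses up to eight vortices and adds the missing edges with up to five handles. We give a simpler proof in which every residue needs just three lettered vertices and one handle. Each family consists of three standard ladders, at most eight further triangles, and the vortices. The families also reach $K_{21}$, $K_{23}$ and $K_{35}$, which had been treated separately.
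\end{abstract}

\section{Introduction}

All surfaces in this paper are closed and orientable, and $S_g$ is the one of genus $g$. Two classical questions about $S_g$ are answered by the Heawood number
$$H(S_g)=\frac{7+\sqrt{1+48g}}{2}.$$
Its floor is the order of the largest complete graph that embeds in $S_g$, by the Map Color Theorem of Ringel, Youngs and others~\cite{Rin74}. For $g\neq 2$, its ceiling is the least number of vertices in a triangulation of $S_g$, by a theorem of Jungerman and Ringel~\cite{JR80}. Both proofs have twelve ``Cases,'' according to the number of vertices modulo 12.

Sun~\cite{Sun} solved the two problems together in Cases 6, 8, 9 and 11. He first embeds $K_n-K_\ell$ triangularly, with $\ell=3,5,6,8$ respectively, and then joins the $\ell$ special vertices to one another. This second step takes several handles when $\ell>3$, and it needs a different argument for each $\ell$.

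Our aim is to remove those arguments by never having more than three special vertices. In Cases 6 and 9 we embed $K_n-K_3$. In Cases 8 and 11 we embed $K_n-K_2$ with one end of the missing edge split in two. We place the two halves so close together that they can be merged by deleting three edges. The result is a minimum triangulation, and a single handle then supplies its four missing edges.

\section{Embeddings and the two problems}

We describe embeddings of simple graphs by rotation systems; see~\cite{GT87}. The notation $[u,v,w]$ is cyclic. It denotes a triangular face for which $w$ follows $v$ in the rotation at $u$, and we call the ordered pair $v\,w$ its \emph{corner} at $u$.

An \emph{$(n,t)$-triangulation} is a triangular embedding of $K_n$ with $t$ edges deleted. By Euler's formula, its genus is
\begin{equation}\label{eq-genus}
\frac{(n-3)(n-4)-2t}{12},
\end{equation}
and the genus $\gamma(K_n)$ of the complete graph is at least $(n-3)(n-4)/12$. If $t\le n-6$, then \eqref{eq-genus} exceeds $(n-4)(n-5)/12$, so the surface has no triangulation on fewer vertices. We prove the following.

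\begin{theorem}\label{thm-main}
Let $n\equiv 6,8,9$ or $11\pmod{12}$, with $n\ge 9$ and $n\neq 18,20$. Then
$$\gamma(K_n)=\left\lceil\frac{(n-3)(n-4)}{12}\right\rceil .$$
Moreover, an $(n,t)$-triangulation exists whenever $0\le t\le n-6$, $2t\equiv (n-3)(n-4) \pmod{12}$ and $(n,t)\neq(9,3)$.
\end{theorem}

These are the orders covered by the constructions of~\cite{Sun}. The remaining orders $6,8,18,20$ are known from~\cite{Rin74,JR80}, and Huneke~\cite{Hun78} showed that there is no $(9,3)$-triangulation. We use none of these results.

Put $t_0=3$ in Cases 6 and 9, and $t_0=4$ in Cases 8 and 11. The congruence in the theorem says that $t\equiv t_0\pmod 6$. By \eqref{eq-genus}, it suffices to do three things:
\begin{itemize}
\item find an $(n,t_0)$-triangulation;
\item add its missing edges with one handle (\emph{additional adjacency});
\item delete edges from it six at a time, keeping it triangular (\emph{handle subtraction}).
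\end{itemize}

\section{Additional adjacencies with one handle}

For Cases 6 and 9 we only need an old observation.

\begin{proposition}[Ringel~\cite{Rin61}]\label{prop-k3}
If $K_n-K_3$ triangulates $S_g$, then $K_n$ embeds in $S_{g+1}$.
\end{proposition}
\begin{proof}
Let $x,y,z$ be the nonadjacent vertices, named so that some other vertex has rotation $(x\,X\,y\,Y\,z\,Z)$ for sequences $X,Y,Z$. Change this rotation to $(x\,X\,z\,Z\,y\,Y)$. Three triangles merge into one face, so the genus rises by one. That face meets $x$, $y$ and $z$, and we draw the three missing edges in it.
\end{proof}

For Cases 8 and 11 we use two standard operations. If $[u,v,w]$ and $[v,u,w']$ are faces and the edge $ww'$ is missing, we may \emph{flip} $uv$, that is, replace it by $ww'$. The second operation adds a handle.

\begin{construction}\label{cons-tube}
Join two distinct faces $[u_0,u_1,u_2]$ and $[v_0,v_1,v_2]$ by a handle. They become one annulus, around which their boundaries run in opposite directions. Hence the edges $u_{i_1}v_{j_1},\dots,u_{i_k}v_{j_k}$, with subscripts read modulo 3, can be drawn in it without crossings whenever
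$$i_1\le\dots\le i_k\le i_1+3\qquad\text{and}\qquad j_1\ge\dots\ge j_k\ge j_1-3 .$$
\end{construction}

A \emph{split graph of order $n$} will mean a complete graph on $n-2$ vertices together with three pairwise nonadjacent vertices $x,y,y'$, where each of the $n-2$ vertices is adjacent to $x$ and to exactly one of $y,y'$. Identifying $y$ with $y'$ gives $K_n-xy$.

\begin{lemma}\label{lem-merge}
Suppose that a triangular embedding of a split graph of order $n$ has a \emph{strip} of faces
$$[y,r_2,r_1],\qquad [r_1,r_2,r_3],\qquad [r_2,r_4,r_3],\qquad [y',r_3,r_4].$$
\begin{enumerate}
\item[(a)] There is an $(n,4)$-triangulation, with missing edges $xy$, $r_1r_2$, $r_2r_3$, $r_3r_4$, that retains all faces outside the strip (with $y'$ renamed $y$).
\item[(b)] Let $[r_4,r_2,w]$ and $[r_1,r_3,w']$ be two of the retained faces. Suppose that flips not involving these two faces exchange the missing edge $xy$ for a missing edge $wr_1$ or $ww'$. Then $K_n$ embeds in the surface with one more handle.
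\end{enumerate}
\end{lemma}
\begin{proof}
Deleting $r_1r_2$, $r_2r_3$ and $r_3r_4$ turns the strip into the hexagon $[y,r_2,r_4,y',r_3,r_1]$. Draw $yy'$ across it and contract that edge. What remains of the hexagon is the two triangles $[y,r_2,r_4]$ and $[y,r_3,r_1]$. The graph is simple because $y$ and $y'$ had no common neighbor. This proves (a).

For (b), make the flips. Then apply Construction~\ref{cons-tube} to $[r_4,r_2,w]$ and $[r_1,r_3,w']$, drawing $r_4r_3$, $r_2r_3$, $r_2r_1$, and finally $wr_1$ or $ww'$.
\end{proof}

\section{Index 3 ladders}

Our embeddings are those derived from index 3 current graphs, but we define them directly by their faces. The \emph{numbered} vertices are $a_i,b_i,c_i$ for $i\in\Z_m$. They form three \emph{levels} $a,b,c$. Whenever we list a triangle, we include all $m$ of its \emph{translates}, obtained by adding a constant to every subscript.

A \emph{vortex} is specified by a letter and a path of numbered vertices whose last vertex is a translate of its first. For example,
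$$x\colon\ a_0\,b_i\,c_j\,a_k$$
stands for the triangles $[x,a_0,b_i]$, $[x,b_i,c_j]$, $[x,c_j,a_k]$ and their translates. We call $k$ the \emph{excess}. The translates of the path join up into $\gcd(k,m)$ cycles. Each cycle gets its own \emph{lettered} vertex and serves as the rotation there.

Suppose that the corners at $a_0$ of all the triangles chain together into a single cyclic sequence, which contains every other numbered vertex once and no letter twice. Suppose the same for $b_0$ and $c_0$. We call these three sequences the \emph{logs} $[a]$, $[b]$, $[c]$. Their translates and the vortex cycles then form a rotation system whose faces are exactly the given triangles. So we have a triangular embedding of a graph in which the numbered vertices are pairwise adjacent and the lettered vertices are pairwise nonadjacent.

Almost all of our triangles come from the usual graceful labeling of a path (see~\cite{GRS07}),
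$$e_0,e_1,e_2,e_3,e_4,\ldots\;=\;0,1,-1,2,-2,\ldots$$
Let $L,P,Q$ be the three levels in some order. The \emph{ladder} on $L$ with \emph{apexes} $P_p,Q_q$ consists of the triangles
$$F_d=[P_p,\,L_{e_d},\,L_{e_{d-1}}]\qquad\text{and}\qquad G_d=[Q_q,\,L_{-e_d},\,L_{-e_{d-1}}],$$
where $d$ runs through a stated range for each of the two kinds.

\begin{lemma}\label{lem-runs}
The corners of a ladder at $L_0$, $P_0$ and $Q_0$ are the consecutive pairs in the following four \emph{runs}:
$$\begin{array}{lll}
(+) & \text{at } L_0\colon & P_p\ \ L_1\ \ Q_{q+1}\ \ L_2\ \ P_{p+1}\ \ L_3\ \ Q_{q+2}\ \ L_4\ \ \cdots\\
(-) & \text{at } L_0\colon & Q_q\ \ L_{-1}\ \ P_{p-1}\ \ L_{-2}\ \ Q_{q-1}\ \ L_{-3}\ \ P_{p-2}\ \ L_{-4}\ \ \cdots\\
(\sim) & \text{at } P_0\colon & \cdots\ \ L_{-2-p}\ \ L_{2-p}\ \ L_{-1-p}\ \ L_{1-p}\ \ L_{-p}\\
(\sim) & \text{at } Q_0\colon & \cdots\ \ L_{2-q}\ \ L_{-2-q}\ \ L_{1-q}\ \ L_{-1-q}\ \ L_{-q}
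\end{array}$$
Here $F_d$ supplies the pairs joining $L_{\pm d}$ to level $P$ and the $d$th pair from the right at $P_0$. Likewise $G_d$ supplies the pairs joining $L_{\pm d}$ to level $Q$ and the $d$th pair from the right at $Q_0$. Pairs whose triangle is out of range are omitted.
\end{lemma}
\begin{proof}
The last two runs restate the definition. For the first two, note that $F_{2j}$, $F_{2j+1}$, $G_{2j}$, $G_{2j+1}$ are translates of
$$[L_0,L_{2j},P_{p+j}],\quad [L_{2j+1},L_0,P_{p+j}],\quad [L_{2j},L_0,Q_{q+j}],\quad [L_0,L_{2j+1},Q_{q+j+1}],$$
and move each of the two vertices on level $L$ to $L_0$ in turn.
\end{proof}

In a log we abbreviate the part of a run between two entries by $\up$, $\dn$ or $\zz$. For the smallest values of the parameter, the two ends of such a part may be the same entry. Checking a log is a finite task. A run covers an interval of subscripts on each level it visits, and the other corners are read off from the few triangles and vortices outside the ladders.

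\section{Handle subtraction and the four families}

A \emph{band} is a set of six faces whose union is an annulus bounded by two disjoint triangles. The next lemma is the handle subtraction of Jungerman and Ringel~\cite{JR80}.

\begin{lemma}\label{lem-band}
If an $(n,t_0)$-triangulation has $k$ bands, no two sharing a face, and $t_0+6k\le n-6$, then an $(n,t_0+6k)$-triangulation exists.
\end{lemma}
\begin{proof}
Remove the interior of each band and cap its two boundary triangles with disks. This deletes six edges per band and leaves a triangulated closed orientable surface. The surface is connected, since its graph lacks fewer than $n-1$ edges of $K_n$.
\end{proof}

If a ladder includes $F_d$ and $G_d$ for $d=1,2,3$, then it contains the band
\begin{equation}\label{eq-band}
\begin{array}{lll}
{[P_p,L_1,L_0]}, & [P_p,L_{-1},L_1], & [P_p,L_2,L_{-1}],\\
{[Q_{q+1},L_{-1},L_2]}, & [Q_{q+1},L_2,L_0], & [Q_{q+1},L_0,L_1],
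\end{array}
\end{equation}
with boundary triangles $[P_p,L_2,L_0]$ and $[Q_{q+1},L_{-1},L_1]$. No two of its faces are translates of each other, so its $m$ translates share no face. We always have $n\le 3m+3$, so $m$ bands are enough to reach every $t\le n-6$ in Theorem~\ref{thm-main}.

\subsection{Comparison with earlier work}

The closest earlier work is Sun's paper~\cite{Sun}, whose overall plan we follow. The table compares the two proofs for $n=12s+k$, using the first arXiv version of that paper.
$$\begin{array}{l|cccc|cccc}
 & \multicolumn{4}{c|}{\text{Sun}} & \multicolumn{4}{c}{\text{here}}\\
\text{Case } k & 6&9&8&11 & 6&9&8&11\\ \hline
\text{lettered vertices} & 3&6&5&8 & 3&3&3&3\\
\text{handles added} & 1&3&2&5 & 1&1&1&1\\
\text{least $s$ in the family} & 2&2&2&3 & 2&1&2&1
\end{array}$$
Lemma~\ref{lem-merge} takes the place of Sun's three lemmas on $K_n-K_5$, $K_n-K_6$ and $K_n-K_8$. His separate current graphs for $n=21,23,35$ and his appeal to an embedding of $K_{22}$ also disappear. In their place we need one extra band for $n=21$ and one small variant for $n=23$.

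The individual tools are not new. Fixing a regular ladder first and then fitting its ends is Jungerman's method, as explained in~\cite{Sun25}. Split vortices and sequences of flips go back to Ringel and Youngs~\cite[\S7]{Rin74}. The $(12s{+}8,4)$-triangulations of~\cite{JR80} also lack an edge and a disjoint path, and we claim no novelty for the merging step in Lemma~\ref{lem-merge}(a). Our contribution is the four families below, in which these tools suffice for both problems at once.

For the genus alone there are other short solutions, notably Jungerman's for Case 9~\cite[\S6.5]{Rin74} and Sun's for Cases 8 and 11~\cite{Sun21,Sun25}. Those solutions do not address the minimum triangulations.

\subsection{Case 6}

Let $n=12s+6$ with $s\ge2$, and let $m=4s+1$. Take the ladders
$$\begin{array}{c|ccc}
\text{level} & \text{apexes} & F_d & G_d\\ \hline
a & b_{2s},\ c_{-1} & 1\le d\le 2s-1 & 2\le d\le 2s-2\\
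b & c_{-2s},\ a_0 & 1\le d\le 2s & 1\le d\le 2s\\
c & a_{-2s},\ b_0 & 1\le d\le 2s-1 & 1\le d\le 2s-1
\end{array}$$
and add the triangles and vortices
\begin{gather*}
[a_0,a_1,a_{2s}],\quad [c_0,a_1,a_{-2s}],\quad [c_0,c_{2s},a_s],\quad [c_0,c_{-2s},a_{1-s}],\quad [a_0,c_{-1},b_{-s-1}],\\
x\colon a_0\,b_0\,c_s\,a_s,\qquad y\colon a_0\,b_{-s-1}\,c_{-s-1}\,a_{-2s},\qquad z\colon a_0\,c_s\,b_{-s-1}\,a_s .
\end{gather*}
The logs are
\begin{align*}
[a].\ \ & b_{2s}\ a_1\ a_{2s}\ c_{-1}\ b_{-s-1}\ y\ c_{s-1}\ c_{-s-1}\zz c_{2s}\ a_{-2s}\ a_{1-2s}\ b_s\zz b_0\ x\\
&\qquad c_0\up a_{2s-1}\ a_{-1}\dn c_{-s}\ c_s\ z\\
[b].\ \ & c_{-2s}\up c_{-s}\zz c_0\ y\ a_{s+1}\ c_s\ x\ a_0\dn a_{-s}\zz a_{-2s}\ z\\
[c].\ \ & a_{-2s}\up b_s\zz b_{2s}\ z\ a_{-s}\ c_{-2s}\ a_{1-s}\ y\ b_0\dn a_{s+1}\ c_{2s}\ a_s\zz a_0\ x\ b_{-s}\ a_1
\end{align*}

We illustrate the check once. The triangle $[c_0,c_{2s},a_s]$ gives the corners $c_{2s}\,a_s$ and $a_{-s}\,c_{-2s}$ in $[c]$, and the corner $c_{-s}\,c_s$ in $[a]$. In $[b]$, the runs $(+)$ and $(-)$ contain $b_{\pm1},\dots,b_{\pm2s}$, together with $a_i$ for $-s\le i\le s$ and $c_i$ for $-3s\le i\le -s$. The two runs $(\sim)$ add $a_i$ for $-3s<i<-s$ and $c_i$ for $-s<i<s$. Only $a_{s+1}$ and $c_s$ are left, and both appear explicitly.

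The excesses $s,-2s,s$ are coprime to $m$, so we have a triangular embedding of $K_n-K_3$. Proposition~\ref{prop-k3} gives the genus of $K_n$. The ladder on $b$ contains the band \eqref{eq-band}, so Lemma~\ref{lem-band} gives the other triangulations.

\subsection{Case 9}

From now on $h=2s+1$. Let $n=12s+9$ with $s\ge1$, and let $m=2h$. Take the ladders
$$\begin{array}{c|ccc}
\text{level} & \text{apexes} & F_d & G_d\\ \hline
a & b_h,\ c_0 & 1\le d\le 2s-1 & 2\le d\le 2s-1\\
b & c_{1-s},\ a_0 & 1\le d\le 2s & 1\le d\le 2s\\
c & a_h,\ b_{-s-2} & 1\le d\le 2s & 1\le d\le 2s
\end{array}$$
and add
\begin{gather*}
[a_0,a_1,a_h],\quad [a_0,b_0,b_h],\quad [c_0,c_h,a_s],\quad [c_0,a_{-1},a_h],\quad [a_0,b_{-s-1},c_{-s}],\\
x\colon a_0\,b_{s+1}\,c_{h+2}\,a_{h+2},\qquad y\colon a_0\,c_0\,b_{s-1}\,a_{-1},\qquad z\colon a_0\,c_s\,b_{-s-2}\,a_{-1}.
\end{gather*}
The logs are
\begin{align*}
[a].\ \ & b_s\zz b_0\ b_h\ a_1\ a_h\ a_{h+1}\ c_1\up c_s\ z\ b_{-s-1}\ c_{-s}\ c_{s+1}\zz c_h\ a_{h-1}\ a_{-1}\dn b_{s+1}\ x\ c_0\ y\\
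[b].\ \ & c_{1-s}\up c_1\ a_{s+1}\ z\ c_{h+1}\zz c_{s+2}\ x\ a_{-s-1}\zz a_h\ b_h\ a_0\dn a_{-s}\ y\\
[c].\ \ & a_h\up a_{-s-1}\ c_h\ a_s\ b_{-1}\zz b_{s-1}\ y\ a_0\ x\ b_{-s-2}\dn b_{2s}\ z\ a_{-s}\zz a_{-1}
\end{align*}
Since $h$ is odd, the excesses $h+2,-1,-1$ are coprime to $m$. So this is again a triangular embedding of $K_n-K_3$, and Proposition~\ref{prop-k3} applies. For $s\ge2$, the ladder on $b$ supplies the bands for Lemma~\ref{lem-band}. For $s=1$, use instead the translates of the band
$$[y,a_0,c_0],\quad [y,b_1,a_0],\quad [a_0,b_1,b_5],\quad [c_0,b_5,b_1],\quad [c_0,b_1,b_0],\quad [y,c_0,b_0].$$
It is bounded by $[a_0,c_0,b_5]$ and $[y,b_1,b_0]$, and its translates share no face.

\subsection{Case 8}

Let $n=12s+8$ with $s\ge2$, and let $m=2h$. Take the ladders
$$\begin{array}{c|ccc}
\text{level} & \text{apexes} & F_d & G_d\\ \hline
a & b_0,\ c_0 & 3\le d\le 2s & 4\le d\le h\\
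b & c_{-s-1},\ a_h & 1\le d\le 2s & 1\le d\le h\\
c & a_h,\ b_{-s} & 1\le d\le 2s & 1\le d\le 2s-1
\end{array}$$
and add
\begin{gather*}
[a_0,a_1,b_0],\quad [a_1,a_0,a_{-2}],\quad [c_0,a_{-2},a_0],\quad [c_0,c_{h+1},a_h],\quad [b_0,c_s,c_{-s-1}],\\
[a_0,b_0,c_{-1}],\quad [a_0,c_1,b_1],\qquad x\colon a_0\,b_h\,c_{-1}\,a_{-1},\qquad y\colon a_0\,c_{-1}\,b_h\,a_{h+1}.
\end{gather*}
The logs are as follows; recall that $-h=h$ in $\Z_m$.
\begin{align*}
[a].\ \ & b_1\ a_3\ a_2\ c_2\up b_s\zz b_h\ x\ c_0\ a_{-2}\ a_1\ b_0\ c_{-1}\ y\ b_{-1}\ a_{-1}\ a_{-3}\dn a_h\ c_{s+1}\zz c_h\ c_1\\
[b].\ \ & c_{-s-1}\up c_{-1}\ a_0\ a_1\ y\ c_{2s}\ x\ a_h\dn b_h\ a_{-s}\zz a_{-1}\ c_0\zz c_s\\
[c].\ \ & a_h\up b_0\ a_{-1}\ c_{2s}\ a_{-s-1}\zz a_{-2}\ a_0\ x\ b_{-2s}\ y\ a_1\ b_1\zz b_{s+1}\ c_h\ b_{-s}\dn c_{-2s}
\end{align*}
As $\gcd(h+1,m)=2$, the vortex $y$ yields two vertices. We write $y$ for the one adjacent to the $a_i$ with $i$ even, and $y'$ for the other. We thus have a split graph of order $n$. Its embedding contains the strip
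$$[y,a_0,c_{-1}],\quad [c_{-1},a_0,b_0],\quad [a_0,a_1,b_0],\quad [y',b_0,a_1],$$
so Lemma~\ref{lem-merge}(a) applies with $(r_1,r_2,r_3,r_4)=(c_{-1},a_0,b_0,a_1)$. The bands in the ladder on $b$ avoid the strip, and Lemma~\ref{lem-band} gives the other triangulations.

For part (b), the two faces are $[a_1,a_0,a_{-2}]$ and $[c_{-1},b_0,b_{2s}]$, so $w=a_{-2}$. The edge $b_{-1}c_{2s-1}$ lies between $[x,b_{-1},c_{2s-1}]$ and $[y,c_{2s-1},b_{-1}]$; flip it to $xy$. The edge $a_{-2}c_{-1}$ lies between $[a_{-2},c_{-1},b_{-1}]$ and $[c_{-1},a_{-2},c_{2s-1}]$; flip it to $b_{-1}c_{2s-1}$. The missing edge is now $a_{-2}c_{-1}=wr_1$, and we obtain the genus of $K_n$.

\subsection{Case 11}

Let $n=12s+11$ with $s\ge1$, and let $m=2h+1$. Take the ladders
$$\begin{array}{c|ccc}
\text{level} & \text{apexes} & F_d & G_d\\ \hline
a & b_{-h},\ c_{-s-1} & 2\le d\le 2s & 1\le d\le 2s\\
b & c_h,\ a_0 & 1\le d\le 2s & 2\le d\le 2s\\
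c & a_{-s-1},\ b_0 & 1\le d\le 2s & 1\le d\le 2s
\end{array}$$
and add
\begin{gather*}
[a_0,a_{-1},b_s],\quad [a_0,a_{-h},b_{s+1}],\quad [a_0,b_{-1},b_h],\quad [b_0,b_h,c_s],\\
[b_0,b_1,c_{-s-1}],\quad [c_0,a_{s+1},a_{-s-1}],\quad [c_0,c_h,a_h],\quad [a_0,c_0,b_{-h}],\\
x\colon a_0\,b_0\,c_0\,a_{-1},\qquad y\colon a_0\,b_{-h}\,a_{-h},\qquad y'\colon c_0\,c_{-h}.
\end{gather*}
The logs are
\begin{align*}
[a].\ \ & a_1\up b_{-s-1}\ a_h\ c_{-s-1}\ a_{-1}\ b_s\zz b_{-1}\ b_h\dn c_{-h}\ c_0\ b_{-h}\ y\ b_0\ x\ c_1\zz c_{s+1}\ a_{-h}\ b_{s+1}\\
[b].\ \ & c_h\ b_1\ c_{-s-1}\ b_{-h}\ a_1\up c_{-s-2}\ b_{-1}\dn a_{-s}\ a_{-s-1}\ a_{s+1}\zz a_{-h}\ b_h\ c_s\zz c_0\ x\ a_0\ y\ a_h\\
[c].\ \ & a_{-s-1}\up a_{-1}\ x\ b_0\dn b_{-s}\ b_{s+1}\ b_{s+2}\zz b_{-h}\ a_0\ c_{-h}\ y'\ c_h\ a_h\zz a_{s+1}
\end{align*}
All three excesses are coprime to $m$. The vertex $y$ is adjacent to levels $a$ and $b$, and $y'$ to level $c$, so we again have a split graph of order $n$. The strip is
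$$[y,a_0,b_{-h}],\quad [b_{-h},a_0,c_0],\quad [a_0,c_{-h},c_0],\quad [y',c_0,c_{-h}],$$
with $(r_1,r_2,r_3,r_4)=(b_{-h},a_0,c_0,c_{-h})$. Lemma~\ref{lem-merge}(a) gives an $(n,4)$-triangulation.

The two faces in part (b) are $[c_{-h},a_0,a_{-2s}]$ and $[b_{-h},c_0,b_{-2s}]$. The edge $ww'=a_{-2s}b_{-2s}$ lies between $[x,w,w']$ and $[y,w',w]$. Flipping it to $xy$ meets the hypothesis of (b), and we obtain the genus of $K_n$.

For $s\ge2$, the ladder on $c$ has bands that avoid the strip, and Lemma~\ref{lem-band} gives the other triangulations. The pairs $(23,10)$ and $(23,16)$ and the orders $n=9,11$ are settled in Appendix~\ref{app-small}. This completes the proof of Theorem~\ref{thm-main}.\qed

\section{Conclusion}

In all four Cases, one ladder pattern and three lettered vertices lead to the densest minimum triangulation. One added handle then gives the genus of the complete graph, and subtracting bands gives the other minimum triangulations. What still depends on the residue is the short list of triangles at the ends of the ladders. It would be interesting to find a single rule that produces these lists.

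\appendix
\section{Small orders}\label{app-small}

\subsection{The pairs $(23,10)$ and $(23,16)$}

Start from Case 11 with $s=1$, so that $m=7$. Discard $F_1$ from the ladders on $b$ and $c$, and discard the first three added triangles. Replace these five by
$$[a_0,b_2,b_1],\quad [a_0,b_5,b_2],\quad [a_0,a_4,b_3],\quad [b_0,c_3,c_2],\quad [c_0,a_5,a_4].$$
The logs become
\begin{align*}
[a].\ \ & a_1\ c_6\ a_2\ b_5\ b_2\ b_1\ b_6\ a_3\ c_5\ a_6\ c_2\ a_4\ b_3\ a_5\ c_4\ c_0\ b_4\ y\ b_0\ x\ c_1\ c_3\\
[b].\ \ & c_3\ c_2\ b_5\ a_6\ b_1\ c_5\ b_4\ a_2\ a_4\ a_1\ b_2\ c_4\ b_6\ a_5\ b_3\ c_1\ c_6\ c_0\ x\ a_0\ y\ a_3\\
[c].\ \ & a_5\ a_4\ c_5\ b_6\ b_2\ b_3\ b_5\ c_1\ b_1\ c_2\ a_6\ x\ b_0\ c_6\ b_4\ a_0\ c_4\ y'\ c_3\ a_3\ a_1\ a_2
\end{align*}
The strip is unchanged, so Lemma~\ref{lem-merge}(a) still applies. There is now a band
$$[a_0,b_5,b_2],\quad [a_0,b_2,b_1],\quad [a_0,b_1,b_6],\quad [c_3,b_6,b_1],\quad [c_3,b_5,b_6],\quad [c_3,b_2,b_5],$$
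bounded by $[a_0,b_5,b_6]$ and $[c_3,b_2,b_1]$. Its translates avoid one another and the strip, so Lemma~\ref{lem-band} gives both triangulations.

\subsection{Order 9}

Only the genus is claimed here. Over $\Z_7$, the log $(1\ 3\ z\ 4\ 5\ y\ 2\ 6\ x)$ gives the classical triangular embedding of $K_{10}-K_3$ in $S_3$. Deleting $z$ and the three edges of the face $[0,1,3]$ creates the face $[3,6,2,5,1,4,0,x,1,y]$. In it we draw $xy$ and $03$, and we join the first occurrence of $1$ to $0$ and to $3$. Thus $K_9$ embeds in $S_3$.

\subsection{Order 11}

Only $t=4$ is admissible. The following rotation system, taken from~\cite{Sun}, is an $(11,4)$-triangulation.
$$\begin{array}{rl@{\qquad}rl}
0. & 1\ 10\ 8\ 4\ 2\ 9\ 7\ 5\ 3\ 6 & 6. & 0\ 3\ 8\ 10\ 5\ 2\ 7\ 9\ 4\ 1\\
1. & 0\ 6\ 4\ 8\ 5\ 9\ 3\ 7\ 2\ 10 & 7. & 0\ 9\ 6\ 2\ 1\ 3\ 4\ 5\\
2. & 0\ 4\ 10\ 1\ 7\ 6\ 5\ 8\ 3\ 9 & 8. & 0\ 10\ 6\ 3\ 2\ 5\ 1\ 4\\
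3. & 0\ 5\ 10\ 4\ 7\ 1\ 9\ 2\ 8\ 6 & 9. & 0\ 2\ 3\ 1\ 5\ 4\ 6\ 7\\
4. & 0\ 8\ 1\ 6\ 9\ 5\ 7\ 3\ 10\ 2 & 10. & 0\ 1\ 2\ 4\ 3\ 5\ 6\ 8\\
5. & 0\ 7\ 4\ 9\ 1\ 8\ 2\ 6\ 10\ 3 & &
\end{array}$$
Construction~\ref{cons-tube}, applied to $[9,7,0]$ and $[10,8,0]$, adds the missing edges $(9,8)$, $(9,10)$, $(7,10)$, $(7,8)$ in that order with one handle.

\end{document}
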